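\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Ah}{\widehat{\mathbb A}^2}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Smooth covers and inertia]{Smooth covers of surface singularities and the inertia of finite torsors}
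\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A normal surface germ in characteristic $p>0$ has a finite cover by a smooth germ if and only if a cofinal system of finite torsors on its punctured spectrum has bounded inertia. The inertia group-schemes then stabilize, and their order is the least degree of such a cover. We also show that the local Nori fundamental group-scheme of Esnault and Viehweg is finite only if the germ is smooth.
\end{abstract}
\maketitle

\section{Introduction}
Let $(X,x)$ be a complete normal surface germ over an algebraically closed field $k$, with punctured spectrum $U$. In characteristic $0$, the \'etale covers of $U$ detect smoothness (\cite{Mum}, \cite{Fle}).

\begin{thm}[Mumford, Flenner] \label{mumford}
If $k$ has characteristic $0$, then $X$ is smooth exactly when $\pi^{\rm et}(U)=1$.
\end{thm}

Write $\Ah$ for the smooth germ. Applied to the universal cover of $U$, the theorem shows that a finite morphism $\Ah\to X$ exists exactly when $\pi^{\rm et}(U)$ is finite, and that the least degree of such a morphism is the order of this group.

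From now on $k$ has characteristic $p>0$. Theorem \ref{mumford} then fails, already for the singularity $A_{p-1}$. Artin \cite{Ar} proved that every rational double point has a finite cover by $\Ah$, and asked whether finiteness of $\pi^{\rm et}(U)$ always suffices for this. Esnault and Viehweg \cite{EV} took up the question with torsors under all finite group-schemes. They introduced the kernel $\pi^N_{\rm loc}(U,X,x)$ of the map between the Nori fundamental group-schemes of $U$ and of $X$. Their main theorem \cite[Theorem~4.2]{EV} says that $X$ is rational if this kernel is finite, and is covered by a rational double point if moreover the order of $\omega_U$ is prime to $p$. If the kernel is trivial, they show that $X$ is smooth, with three possible exceptions. Liedtke, Martin and Matsumoto \cite{LMM2} excluded these. They also observed that for a quotient singularity $\Ah/G$ the kernel can be larger than $G$.

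In this note we find a finiteness condition on torsors which is both necessary and sufficient. To a finite quotient $G$ of the Nori fundamental group-scheme of $U$ belongs a $G$-torsor. Its integral closure has a single closed point, and we let $I_G\subset G$ be the stabilizer of that point. We prove (Theorem \ref{main}) that for every $X$
\begin{equation} \label{formula}
\min\{\deg f \mid f:\Ah\to X \text{ finite}\}\;=\;\liminf_G\,|I_G|,
\end{equation}
where the left side is $\infty$ if there is no such $f$. Both sides are finite if and only if there is one finite torsor over whose integral closure all finite torsors extend. In that case $\varprojlim_G I_G$ is a finite group-scheme, its group of points is $\pi^{\rm et}(U)$, and its order divides the degree of every finite morphism $\Ah\to X$. Nothing is assumed about $\omega_U$, and $X$ need not be rational.

We also determine what the hypothesis of Esnault and Viehweg gives: if $\pi^N_{\rm loc}(U,X,x)$ is finite, then $X$ is smooth. In fact, for singular $X$, every finite group-scheme of height one is a subquotient of $\pi^N_{\rm loc}(U,X,x)$ (Theorem \ref{second}). The proofs do not use the classification of rational double points.

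The closest earlier results concern linearly reductive inertia. The $F$-regular surface singularities are the linearly reductive quotient singularities \cite{LMM1}. For strongly $F$-regular germs of any dimension, Vial \cite{Vi}, completing work of Carvajal-Rojas \cite{CR}, constructs a cover on which all finite torsors extend. He too works with the stabilizers of closed points. Xu \cite{Xu} shows that a normal variety with a smooth finite cover of degree prime to $p$ has tame quotient singularities. The stack of Section \ref{stack} extends, for surfaces, the canonical stack which Satriano \cite{Sa} attaches to linearly reductive quotient singularities.

\section{Local Nori Fundamental Group-scheme and Inertia}
Throughout, $X=\Spec A$, where $(A,\fm)$ is a complete normal noetherian local $k$-algebra of dimension $2$ with residue field $k$. A torsor is a torsor under a finite $k$-group-scheme $G$, and $|G|=\dim_k\sO(G)$. A bundle is a locally free sheaf of finite rank. We write $F$ for the absolute Frobenius, and on $\GL_n$ for the $k$-homomorphism which raises the entries to the $p$-th power. A bundle $E$ is {\it $F$-trivial} if $F^{r*}E$ is free for some $r$.

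\subsection{Covers}
A {\it cover} is a finite morphism $f:Y\to X$ such that $Y_U\to U$ is faithfully flat and $\sO(Y)=\sO(Y_U)$. Examples are finite morphisms $\Ah\to X$, and the {\it integral closure} $\Spec\sO(V)$ of any finite faithfully flat $V\to U$. A scheme which is finite and faithfully flat over a cover is a cover.

If $Y$ is a cover, then $\sO(Y)$ is a reflexive $A$-module. Morphisms from $Y_U$ to affine schemes extend uniquely to $Y$, and so do sections over $Y_U$ of bundles on $Y$. Bundles of constant rank on $Y$ are free.

\begin{defn}
A cover $Y$ {\it trivializes} a bundle $E$ on $U$ if the pull-back of $E$ to $Y_U$ is free. It is {\it trivializing} if it trivializes all bundles on $U$.
\end{defn}

A cover which trivializes $E$ trivializes its direct summands. Every finite morphism $\Ah\to X$ is trivializing, since reflexive modules on $\Ah$ are free.

\subsection{Torsors and their inertia}
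Nori's construction \cite[Chapter~II]{N} applies to $U$ with a geometric generic point as base point (see \cite{Zh}). It gives a profinite $k$-group-scheme $\pi=\pi^N_{\rm loc}(U,x)$ whose homomorphisms to a finite group-scheme $G$ classify the pointed $G$-torsors on $U$. In \cite{EV} one marks instead a closed point of the integral closure. We use the generic point because it rigidifies the torsors. The finite quotients of $\pi$ are in either case the groups of those torsors which have no reduction to a proper subgroup-scheme. Following \cite{EV}, we set
$$K=\pi^N_{\rm loc}(U,X,x)=\Ker\big(\pi\to\pi^N(X,x)\big).$$

For a finite quotient $G$ of $\pi$, let $V_G\to U$ be the corresponding torsor and $Y_G=\Spec C_G$ its integral closure. As $V_G$ is connected, $C_G$ is local. We write $G'\ge G$ if $\pi\to G$ factors through $G'$.

\begin{defn}
The {\it inertia} $I_G\subset G$ is the scheme-theoretic stabilizer of the closed point of $Y_G$. We set $\liminf_G|I_G|=\sup_G\min_{G'\ge G}|I_{G'}|$.
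\end{defn}

One has $I_G(k)=G(k)$. For $G'\ge G$ there is a homomorphism $I_{G'}\to I_G$. It need not be surjective (see Remark \ref{sharp}).

A finite dimensional representation $W$ of $\pi$ defines a bundle $E_W$ on $U$. We call a bundle {\it essentially finite} if it is isomorphic to some $E_W$. Such a bundle is trivialized by some $Y_G$.

\begin{lem} \label{extend}
Let $G$ be the image of $\pi$ in $\GL(W)$. A cover $Y$ trivializes $E_W$ if and only if the pull-back of $V_G$ to $Y_U$ extends to a $G$-torsor on $Y$. The bundle $E_W$ is free if and only if $K$ acts trivially on $W$.
\end{lem}
\begin{proof}
If the torsor extends, so does the bundle, which is then free. If the bundle is free on $Y_U$, the torsor is the pull-back of $\GL(W)\to\GL(W)/G$ along a morphism from $Y_U$. This morphism extends to $Y$, as $\GL(W)/G$ is affine.

A reduction of a torsor on $X$ to a subgroup-scheme is a section of an affine $X$-scheme, so reductions extend from $U$ to $X$. Hence $\pi^N(X,x)=\pi/K$. So $K$ maps trivially to $G$ exactly when $V_G$ extends to $X$, and the second assertion follows from the first.
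\end{proof}

The next lemma is a form of the argument of Lange and Stuhler \cite{LS}.

\begin{lem} \label{lang}
\begin{itemize}
\item[1)] Let $E$ be a bundle on $U$ with $F^{i*}E\cong F^{j*}E$ for some $i<j$. Then $E$ is essentially finite. If $\pi^{\rm et}(U)=1$, then $E$ is $F$-trivial.
\item[2)] Let $\nu:U'\to U$ be finite \'etale, with $U'$ connected, and let $E'$ be an $F$-trivial bundle on $U'$. Then $\nu_*E'$ is essentially finite.
\end{itemize}
\end{lem}
\begin{proof}
Consider the scheme of those frames of $E$ whose two Frobenius pull-backs correspond under the isomorphism. Locally on $U$, it is a pull-back of the map $\GL_n\to\GL_n$, $g\mapsto F^j(g)F^i(g)^{-1}$, which is $F^i$ followed by a Lang map. So it is a torsor under the finite group-scheme $(F^i)^{-1}(\GL_n(\mathbb F_{p^{j-i}}))$, and $E$ is associated to it. The bundle $F^{i*}E$ is associated to the induced \'etale $\GL_n(\mathbb F_{p^{j-i}})$-torsor. This proves 1). For 2), the bundles $F^{r*}\nu_*E'\cong\nu_*F^{r*}E'$ are all isomorphic for large $r$.
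\end{proof}

\subsection{Uniform statements on $A$}
By the Cohen--Gabber theorem \cite{KS}, $A$ is finite and generically separable over a subring $S=k[[s,t]]$. In the following lemma, 1) is the construction of test elements of Hochster and Huneke \cite{HH}, and 3) is a standard property of the Noether different.

\begin{lem} \label{uniform}
There are a system of parameters $u,v$ of $A$ and an element $0\ne c\in A$ with the following properties.
\begin{itemize}
\item[1)] For $a\in\{u,v\}$ and $0\neq d\in A$, there are $r\ge0$ and an $A$-linear map $\phi:F^r_*A\to A$ with $\phi(d)=a$.
\item[2)] For $a\in\{u,v\}$ and any cover $Y$, there is an $A$-linear map $\psi:\sO(Y)\to A$ with $\psi(1)=a$.
\item[3)] On any bundle on $U$, multiplication by $c$ factors through a free bundle.
\end{itemize}
\end{lem}
\begin{proof}
Let $0\neq b\in\fm$. The ring $A_b$ is regular and $F$-finite, hence strongly $F$-regular \cite[Theorem~3.1]{HH}: each nonzero element is sent to $1$ by some linear map $F^r_*A_b\to A_b$, $r\ge1$. After replacing $b$ by a power, we have $\chi:F_*A\to A$ with $\chi(1)=b$. Define $\chi_j:F^j_*A\to A$ by $\chi_0(z)=b^2z$ and $\chi_{j+1}(z)=\chi(b^{p-2}\chi_j(z))$. Then $\chi_j(1)=b^2$ for all $j$. Given $d$, clearing denominators yields $\phi':F^r_*A\to A$ with $\phi'(d)=b^{p^j}$ for some $j$. Then $\chi_j(\phi'(d))=b^3$. Doing this for both members of a system of parameters gives 1).

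For 2), choose an $A$-linear $\psi_0:\sO(Y)\to A$ with $d=\psi_0(1)\ne0$, and put $\psi(z)=\phi(\psi_0(z^{p^r}))$, with $\phi$ as in 1).

For 3), multiply the separability idempotent of the extension of fraction fields by some $0\neq c\in S$ to obtain $\delta\in A\otimes_SA$. The module $N$ of sections of a bundle on $U$ is free over $S$, so $A\otimes_SN$ is free over $A$. The map $N\to A\otimes_SN$, $n\mapsto\delta\cdot(1\otimes n)$, is $A$-linear. Its composite with the multiplication $A\otimes_SN\to N$ is $c$.
\end{proof}

\section{Construction and properties of the stack of a trivializing cover} \label{stack}
In this section we assume that $X$ has a trivializing cover $f:Y\to X$. Let $R$ be the integral closure of $Y_U\times_UY_U$. Since $Y$ trivializes $f_*\sO_{Y_U}$, both projections $R\to Y$ are finite and free of degree $\deg f$. Thus the iterated fibre products of $R$ over $Y$ are covers, and the groupoid structure of $Y_U\times_UY_U\rightrightarrows Y_U$ extends uniquely to $R\rightrightarrows Y$. The quotient
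$$\sS=[Y/R]$$
is an algebraic stack \cite[Tag~06FI]{St}, of finite type over $X$ and with finite diagonal. It is isomorphic to $X$ over $U$. The morphism $q:Y\to\sS$ is finite and locally free of degree $\deg f$.

The stack does not depend on $Y$. Indeed, if $Y'$ is another trivializing cover, so is $Y\sqcup Y'$. The integral closure of $Y_U\times_UY'_U$ is finite and faithfully flat over both $Y$ and $Y'$. So the stacks of $Y$ and of $Y'$ both map isomorphically to that of $Y\sqcup Y'$.

A connected component of $Y$ is again trivializing, so we may compute $\sS$ with a local $Y$. Hence $\sS$ has, up to isomorphism, a single $k$-point above $x$. We denote its finite automorphism group-scheme by $I=I(X)$. The monomorphism $BI\to\sS$ is finite, so it is a closed immersion, with complement $U$. For any trivializing cover, $Y\times_\sS\Spec k$ has length $\deg f$ and is an $I$-torsor over $Y\times_\sS BI$. Therefore
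\begin{equation} \label{degree}
\deg f=|I|\cdot{\rm length}(Y\times_\sS BI).
\end{equation}

\begin{prop} \label{slice}
\begin{itemize}
\item[1)] If the integral closure $Y$ of a $G$-torsor on $U$ is local and trivializing, the stabilizer of its closed point is isomorphic to $I(X)$.
\item[2)] The degree of every trivializing cover is divisible by $|I(X)|$.
\item[3)] There is a finite morphism $\Ah\to X$ of degree $|I(X)|$.
\end{itemize}
\end{prop}
\begin{proof}
In 1) one has $R=Y\times G$, so $\sS=[Y/G]$. Assertion 2) follows from \eqref{degree}.

We show 3). Let $\sJ\subset\sO_\sS$ be the ideal of $BI$. It is a quotient of $\sJ\otimes(q_*\sO_Y)^\vee$. The latter is a coherent $q_*\sO_Y$-module and $Y$ is affine, so it is a quotient of a bundle $\sE_1=(q_*\sO_Y)^{\oplus N}$. We obtain an exact sequence
\begin{equation} \label{resolution}
0\to\sE_2\to\sE_1\to\sO_\sS\to\sO_{BI}\to0.
\end{equation}
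The sheaf $q^*\sE_2$ is the kernel of a map of bundles on $Y$, so it has the same sections on $Y$ and on $Y_U$. These form a free module, because $Y$ trivializes $\sE_2|_U$. Thus $\sE_2$ is a bundle.

Choose a smooth surjection $T\to\sS$ with $T$ of finite type over $X$. The scheme $Z=T\times_\sS BI$ is smooth over $k$, since $BI$ is. Take $z\in Z(k)$, and let $t_1,\dots,t_n\in\sO_{T,z}$ lift a regular system of parameters of $\sO_{Z,z}$. By \eqref{resolution}, $\sO_{Z,z}$ has finite projective dimension over $\sO_{T,z}$. Hence so has $k=\sO_{Z,z}/(t_1,\dots,t_n)$, and $\sO_{T,z}$ is regular. A system of parameters of $A$ is a regular sequence on $Y$, hence by flatness on $\sS$ and on $T$. It cuts out $Z$ set-theoretically, so $Z$ has codimension $2$. Consequently
$$Y'=\Spec\widehat\sO_{T,z}/(t_1,\dots,t_n)$$
is isomorphic to $\Ah$, and $Y'\times_\sS BI=\Spec k$. The fibre of $Y'\to X$ over $x$ has finite length, so this morphism is finite by completeness.

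Thus $Y'$ is a trivializing cover, and as such it has a canonical morphism to $\sS$. This agrees with $Y'\to T\to\sS$ over $U$, and hence everywhere, since the diagonal of $\sS$ is affine. By \eqref{degree}, the degree of $Y'\to X$ is $|I|$.
\end{proof}

\begin{prop} \label{torsor}
There is a finite quotient $G$ of $\pi$ such that $Y_G$ is trivializing.
\end{prop}
\begin{proof}
Take $Y$ local, and let $R^0$ be the connected component of $R$ which contains the unit section. Both $R^0$ and $R^0\times_YR^0$ are local, so $R^0$ is a subgroupoid. Let $U'$ be the quotient of $Y_U$ by the finite flat equivalence relation $R^0_U$. The morphism $\nu:U'\to U$ is finite and flat. Its diagonal is open, since it pulls back to the open immersion $R^0_U\subset Y_U\times_UY_U$. So $\nu$ is \'etale. Its integral closure $X'$ is local.

Let $E$ be a bundle on $U$. We claim that $\nu^*E$ is $F$-trivial. The finite morphism $R^0\to Y\times_{X'}Y$ is an isomorphism over $U$, and each side has exactly one point over $x$. It is therefore a universal homeomorphism, and an isomorphism on perfections \cite[Lemma~3.8]{BS}. The pull-back of $E$ to $Y_U$ extends to a free sheaf on $Y$, and its descent datum extends to $R^0$. We thus get a descent datum for $Y_{\rm perf}\to X'_{\rm perf}$. Bundles on perfect schemes satisfy effective descent for the $v$-topology \cite[Theorem~4.1]{BS}, in particular along perfections of finite surjections. So the pull-back of $E$ to $U'_{\rm perf}$ extends to the local scheme $X'_{\rm perf}$, and is free. A basis is defined after finitely many Frobenius pull-backs, which proves the claim.

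Put $B=f_*\sO_{Y_U}$. By the claim and Lemma \ref{lang}, the bundle $Q=\nu_*\nu^*B=B\otimes\nu_*\sO_{U'}$ is essentially finite. Let $Y_G$ trivialize it. For any bundle $E$ of rank $n$, the projection formula gives $E\otimes B\cong B^{\oplus n}$, hence $E\otimes Q\cong Q^{\oplus n}$. So on $V_G$ a direct sum of copies of $E$ is free, and $Y_G$ trivializes $E$.
\end{proof}

\section{The Theorems}
We return to an arbitrary complete normal surface germ over the algebraically closed field $k$ of characteristic $p>0$.

\begin{thm} \label{main}
The following are equivalent.
\begin{itemize}
\item[1)] There is a finite morphism $\Ah\to X$.
\item[2)] $\liminf_G|I_G|<\infty$.
\item[3)] There is a finite quotient $G$ of $\pi$ such that the pull-back to $V_G$ of every torsor on $U$ extends to a torsor on $Y_G$.
\item[4)] $X$ has a trivializing cover.
\end{itemize}
If they hold, then $I_{G'}\to I_G$ is an isomorphism for all $G'\ge G$ once $G$ is large enough. The group-scheme $\varprojlim_GI_G\cong I(X)$ is finite, with group of points $\pi^{\rm et}(U)$. Its order is the degree of some finite morphism $\Ah\to X$, and divides the degree of every such morphism. In particular, \eqref{formula} holds for every $X$.
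\end{thm}

\begin{proof}
We have seen that 1) implies 4), and 4) implies 1) by Proposition \ref{slice}. Under 4), Proposition \ref{torsor} shows that $Y_G$ is trivializing for all large $G$. Then $I_G\cong I(X)$ by Proposition \ref{slice}, so 2) holds.

\medskip
\noindent{\it We show that 2) implies 3).} Suppose that $|I_G|\le m$ for a cofinal set of $G$. For fixed $G$, the images in $G$ of the $I_{G'}$, $G'\ge G$, decrease, so they stabilize to some $J_G\subset I_G$. The maps $J_{G'}\to J_G$ are surjective, so $|J_G|\le m$ for all $G$. Hence there is a $G_0$ such that $J_G\to J_{G_0}$ is an isomorphism for all $G\ge G_0$. We fix $G\ge G_0$ and prove that
\begin{equation} \label{stable}
I_G=J_G.
\end{equation}

Write $H_{G'}=\Ker(\pi\to G')$ and $C=\varinjlim C_{G'}$, so that $C^{H_{G'}}=C_{G'}$. Let $\fn_{G'}\subset C_{G'}$ be the ideal of the orbit $G'/I_{G'}$ of the closed point, and let $\fn=\varinjlim\fn_{G'}$. By the definition of $J_{G'}$, we have inside $\sO(\pi)$
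$$C/\fn=\bigcup_{G'}\sO(G'/I_{G'})=\bigcup_{G'}\sO(G'/J_{G'}).$$
Let $u,v$ be as in Lemma \ref{uniform}, and let $\rho$ be the rank of $A$ over $k[[u,v]]$. Then $C_{G'}/(u,v)$ has dimension $\rho|G'|$ over $k$. The graded pieces of its $\fn_{G'}$-adic filtration are equivariant sheaves on $G'/I_{G'}$, so each nonzero one has dimension at least $|G'|/|I_{G'}|$. Letting $G'$ run through the cofinal set, we find
\begin{equation} \label{nilpotent}
\fn^{\rho m}\subset(u,v)C.
\end{equation}

We claim that every $\pi$-equivariant $C$-module $N$ is {\it acyclic}, meaning that $H^i(H_G,N)=0$ for $i>0$. One has
$$H^i(H_G,N)=\varinjlim_{G'\ge G}H^i(H_G/H_{G'},N^{H_{G'}}).$$
If $\fn N=0$, then $N^{H_{G'}}$ is an equivariant $\sO(G'/J_{G'})$-module. The normal subgroup-scheme $H_G/H_{G'}$ of $G'$ meets $J_{G'}$ trivially, so it acts freely on $G'/J_{G'}$. The quotient is affine, so $N$ is acyclic. By \eqref{nilpotent}, all $N$ killed by $(u,v)$ are acyclic.

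Next we check that $a\in\{u,v\}$ kills $H^i(H_G,N)$ for every $N$ and $i>0$. By Shapiro's lemma this group is $H^i(\pi,N\otimes_k\sO(G))$. So it is enough to treat $H^i(G',N')$, for a finite quotient $G'$ and an equivariant $C_{G'}$-module $N'$. Take $\psi:C_{G'}\to A$ with $\psi(1)=a$, by Lemma \ref{uniform}. Restrict it to $U$, pull it back to $V_{G'}$ and take sections. This gives an equivariant $C_{G'}$-linear map $C_{G'}\otimes_k\sO(G')\to C_{G'}$ sending $1$ to $a$. Thus multiplication by $a$ on $N'$ factors through $N'\otimes_k\sO(G')$, which has no higher cohomology.

Now if the kernel and the cokernel of $a:N\to N$ are acyclic, then $a$ is surjective on $H^i(H_G,N)$ for $i>0$. As it is also zero, $N$ is acyclic. With $a=v$, this shows that all $N$ killed by $u$ are acyclic. With $a=u$, it then proves the claim.

In particular $H^1(H_G,\fn)=0$, so $C_G$ surjects onto $(C/\fn)^{H_G}\supset\sO(G/J_G)$. The image of $C_G$ is $\sO(G/I_G)$, and \eqref{stable} follows.

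By \eqref{stable}, $\Ker(G\to G_0)$ has trivial stabilizer at the closed point of $Y_G$. By Nakayama's lemma it acts freely, so $Y_G\to Y_{G_0}$ is faithfully flat. By flat base change and descent, a bundle trivialized by $Y_G$ is trivialized by $Y_{G_0}$. As $G\ge G_0$ was arbitrary, $Y_{G_0}$ trivializes all essentially finite bundles. By Lemma \ref{extend}, this is 3).

\medskip
\noindent{\it We show that 3) implies 4).} Put $V=V_G$ and $U'=V/G^0$, and let $\nu:U'\to U$ be the \'etale projection. Since $Y_G$ is strictly henselian, every finite \'etale cover of $U$ splits over $V$, hence over $U'$. So $U'$ is simply connected. An $F$-trivial bundle $E'$ on $U'$ is a direct summand of $\nu^*\nu_*E'$, so it becomes free on $V$ by Lemmas \ref{lang} and \ref{extend}. We replace $X$ by the integral closure of $U'$. We may then assume that $\pi^{\rm et}(U)=1$, that $h:V\to U$ is a torsor under an infinitesimal group-scheme, and that $h^*E$ is free for every $F$-trivial $E$. It suffices to prove that all bundles on $U$ are $F$-trivial.

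For large $e$, the $p^e$-th powers of functions on $V$ are invariant, so $F^e:U\to U$ factors through $h$. Hence $\sB=h_*\sO_V$ is $F$-trivial. The dualizing sheaf $\omega_U$ is $F$-trivial as well, by the following argument from \cite{EV}. The group $\Pic(U)$ contains with finite index the group of $k$-points of a smooth connected commutative algebraic group (\cite{Lip}, \cite[Section~3]{EV}). By Kummer theory, $\Pic(U)$ has no torsion prime to $p$. So the algebraic group is unipotent, and $\Pic(U)$ is killed by a power of $p$. Thus $\sD=\sB^\vee\otimes\omega_U$ is $F$-trivial.

By local duality, $H^1(U,E^\vee\otimes\omega_U)$ is the continuous $k$-dual of $H^0(U,E)$, functorially in the bundle $E$. Let $0\ne\xi\in H^1(U,\sD)$ correspond to the residue map of the local ring $H^0(U,\sB)=\sO(V)$.

{\it Step 1: $F^{r*}\xi\ne0$ for all $r$.} Suppose that $F^{r*}\xi=0$, where we may take $r\ge e$. In the extension $0\to\sD\to E\to\sO_U\to0$ with class $\xi$, the bundle $E$ is then $F$-trivial. So $h^*E$ is free, and $h^*E\to\sO_V$ is given by a row $(b_i)$ of elements of $\sO(V)$. The split surjection $F^{r*}E\to\sO_U$ is given by the row $(b_i^{p^r})$. Hence some $b_i$ is a unit, and $h^*\xi=0$ in $H^1(U,\sD\otimes\sB)$. But $\sD$ is a $\sB$-module, so $\sD\to\sD\otimes\sB$ is split injective. This contradicts $\xi\neq0$.

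{\it Step 2: with $c$ as in Lemma \ref{uniform}, $c\,F^{r*}\xi\ne0$ for some $r$.} This is a standard tight closure argument (compare \cite{Sm}). Choose $r_0$ with $F^{r_0*}\sD$ free. By Step 1, some coordinate $\theta\in H^1(U,\sO_U)$ of $F^{r_0*}\xi$ is killed by no power of $F$. Suppose that $cF^j\theta=0$ for all $j\ge0$. For $a\in\{u,v\}$ and $\phi:F^r_*A\to A$ with $\phi(c)=a$, we get $aF^j\theta=\phi(cF^{r+j}\theta)=0$. The $A$-module $H^1(U,\sO_U)$ is artinian, so the $F^j\theta$ span a finite dimensional $k$-vector space. As $F$ is not nilpotent on this space, it has a nonzero fixed vector. The Artin--Schreier sequence gives $H^1(U,\Z/p)\ne0$, contradicting $\pi^{\rm et}(U)=1$.

{\it Step 3: conclusion.} Fix $r$ as in Step 2, and let $\gamma:\sO_U\to F^r_*\sO_U$ send $1$ to $c$. Then $(1_\sD\otimes\gamma)(\xi)\neq0$. By duality, the composite
$$\Hom_V(h^*F^r_*\sO_U,\sO_V)=H^0\big(U,\sB\otimes(F^r_*\sO_U)^\vee\big)\xrightarrow{\ 1\otimes\gamma^\vee\ }\sO(V)\to k$$
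is nonzero. This means that $h^*\gamma$ is split injective.

For any bundle $M$ on $U$, the map $1_M\otimes\gamma$ is the composite
$$M\to F^r_*F^{r*}M\xrightarrow{\ F^r_*(c)\ }F^r_*F^{r*}M.$$
By Lemma \ref{uniform}~3), it factors through a finite sum of copies of $F^r_*\sO_U$. So $h^*M$ is a direct summand of a finite sum of copies of the fixed bundle $h^*F^r_*\sO_U$. By the Krull--Schmidt theorem over the complete local ring $\sO(V)$, there are only finitely many such summands of a given rank, up to isomorphism. Apply this to the Frobenius pull-backs of a bundle $E$. We get $h^*F^{i*}E\cong h^*F^{j*}E$ for some $i<j$, hence $F^{(i+e)*}E\cong F^{(j+e)*}E$. By Lemma \ref{lang}, $E$ is $F$-trivial. This proves 4).

\medskip
Finally, assume that the four conditions hold. The $I_G$ stabilize by \eqref{stable}. Their limit is $I(X)$ by the first paragraph of the proof, and its group of points is $\varprojlim_GG(k)=\pi^{\rm et}(U)$. The assertions on degrees follow from Proposition \ref{slice}.
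\end{proof}

\begin{thm} \label{second}
If $X$ is singular, every finite $k$-group-scheme of height one is a subquotient of $\pi^N_{\rm loc}(U,X,x)$. In particular, $\pi^N_{\rm loc}(U,X,x)$ is finite if and only if $X$ is smooth.
\end{thm}

\begin{proof}
If $X$ is smooth, all bundles on $U$ are free, so $K=1$ by Lemma \ref{extend}. Conversely, if $K=1$, all $I_G$ are trivial. Theorem \ref{main} then gives a finite morphism $\Ah\to X$ of degree $1$, so $X$ is smooth.

Let $X$ be singular. Then $K\neq1$, so there is an essentially finite bundle $E$ which is not free. Adding copies of $\sO_U$, we may assume that $\sO_U$ is a direct summand of $E$, and that the rank $n$ is prime to $p$ and as large as we wish. We will construct a torsor with a large group to which the same bundle $E$ is associated.

Write $E=E_W$, and let $G\subset\GL_n$ be the image of $\pi$. Choose $r\ge1$ with $G^0\subset N_r:=\Ker(F^r:\GL_n\to\GL_n)$. Put $\Gamma=F^r(G)$ and $\tilde G=(F^r)^{-1}(\Gamma)$. The connected \'etale $\Gamma$-torsor $P=V_G/G^0$ lies in the frame bundle of $F^{r*}E$. For an automorphism $a$ of $F^{r*}E$, the frames of $E$ whose pull-back by $F^r$ lies in $aP$ form a $\tilde G$-torsor $\tilde V_a$, with associated bundle $E$. We claim that for a suitable $a$ it has no reduction to a proper subgroup-scheme.

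Let $L$ be the function field of $P$. It is finite and separable over the fraction field of $S=k[[s,t]]$, so $\partial=\partial/\partial s$ extends to $L$. Fix a basis of $E$ at the generic point, and use its pull-back as a basis of $F^{r*}E$. The generic point of $P$ is then a matrix $g\in\GL_n(L)$. Choose endomorphisms $b_1,\dots,b_{n^2}$ of $F^{r*}E$ whose matrices form a basis of $M_n(L)$. Let $k_1\subset L$ be the field generated over $k$ by $s$ and the entries of $g,\partial g,b_i,\partial b_i$. Since $k((s))$ has infinite transcendence degree over $k$, there are $p$-th powers $\alpha_i,\beta_i\in sk[[s]]$ which are algebraically independent over $k_1$. We take
$$a=1+\sum_i(\alpha_i+\beta_is)b_i.$$
This is an automorphism, as $\det a\in1+\fm$.

Suppose that $\tilde V_a$ reduces to $G'\subsetneq\tilde G$. As $P$ is connected, $G'$ surjects onto $\Gamma$, so $G''=G'\cap N_r\ne N_r$. The $N_r$-torsor $\tilde V_a\to aP$ reduces to $G''$. This means that $ag\in\GL_n(L)$ lifts along the morphism $\GL_n/G''\to\GL_n$ induced by $F^r$. That morphism is purely inseparable of degree $>1$, and is compatible with left translations. So its differential is nowhere surjective, and some nonzero left invariant $1$-form on $\GL_n$ pulls back to zero. Hence there is a nonzero linear form $\lambda$ on $M_n$, with coefficients in $k$, such that
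$$0=\lambda\big((ag)^{-1}\partial(ag)\big)=\lambda(g^{-1}\partial g)+\lambda\big(g^{-1}a^{-1}(\partial a)g\big).$$
Here $\partial a=\sum_i\big(\alpha_i\,\partial b_i+\beta_i(s\,\partial b_i+b_i)\big)$. So this is an identity of rational functions in the $\alpha_i,\beta_i$ over $k_1$, regular at the origin. Its linear terms give
$$\lambda\big(g^{-1}(\partial b_i)g\big)=0,\qquad\lambda\big(g^{-1}(s\,\partial b_i+b_i)g\big)=0.$$
Thus $\lambda(g^{-1}b_ig)=0$ for all $i$, and $\lambda=0$. This contradiction proves the claim.

So $\tilde V_a$ defines a surjection $\pi\to\tilde G$. The image $\bar K$ of $K$ is normal in $\tilde G$. Its Lie algebra $\mathfrak l$ is an ideal of ${\rm Lie}(\tilde G)=\mathfrak{gl}_n=k\oplus\mathfrak{sl}_n$, and $\bar K$ acts trivially on $\mathfrak{gl}_n/\mathfrak l\subset{\rm Lie}(\tilde G/\bar K)$. If $\mathfrak l\subset k$, then $K$ acts trivially on $\mathfrak{sl}_n$, hence on $\mathfrak{gl}_n$. By Lemma \ref{extend}, $E\otimes E^\vee$ is then free, and so is its direct summand $E$, which is false. Since $\mathfrak{sl}_n$ is simple, it follows that $\mathfrak l\supset\mathfrak{sl}_n$. So $\bar K$ contains the Frobenius kernel of $\SL_n$. Any given finite group-scheme of height one embeds in this kernel for large $n$.
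\end{proof}

\begin{rmk} \label{sharp}
Let $X$ be a normal, non-rational singularity $z^p=\varphi(s,t)$. It has the smooth cover $\Spec k[[s^{1/p},t^{1/p}]]$ of degree $p$, so $|I(X)|=p$. Frobenius factors through this cover, so $F^*E$ is free for every bundle $E$ on $U$. By Lemma \ref{extend}, $K$ has height one. Thus the restriction on the height in Theorem \ref{second} is necessary.

Moreover, $\Pic(U)$ is killed by $p$, and is infinite by \cite[Lemma~3.1]{EV}. A subgroup $(\Z/p)^n$ gives a quotient $G=\mu_p^n$ of $\pi$. Homogeneous elements of $C_G$ of nonzero degree are not units, so the maximal ideal is homogeneous and $I_G=G$. Thus the lower limit in \eqref{formula} cannot be replaced by a supremum.
\end{rmk}

\begin{rmk}
We do not know whether $Y_G$ may be replaced by an arbitrary cover in condition 3) of Theorem \ref{main}. We make no claim on Artin's original question, in which only $\pi^{\rm et}(U)$ is assumed to be finite.
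\end{rmk}

Liedtke, Martin and Matsumoto ask whether a quotient singularity determines its group-scheme. They prove this for linearly reductive quotients \cite{LMM1}, and for the rational double points other than $D_n^r$ with $2<4r<n$ \cite{LMM2}. Proposition \ref{slice} and Theorem \ref{main} give the answer for all surfaces.

\begin{cor}
Let $X=\Ah/H$, where the finite $k$-group-scheme $H$ fixes the closed point and acts freely outside of it. Then $H\cong\varprojlim_GI_G$. In particular, $X$ determines $H$ up to isomorphism, and $|H|$ divides the degree of every finite morphism $\Ah\to X$.
\end{cor}

\end{document}
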